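\documentclass{article}
\usepackage{fullpage,amsmath,amssymb}

\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}

\begin{document}

\title{A short proof that $M$-matrices satisfy Newton's inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
{\bf Key words.} $M$-matrices, Newton's inequalities, principal minors, cycle
expansion, likelihood ratio order, nonnegative inverse eigenvalue problem.

\medskip
{\bf AMS subject classification.} Primary 15A42; Secondary 15A15, 15A45, 15B48,
05A20, 26D05.\par}

\begin{abstract}
Holtz proved that the normalized coefficients of the characteristic polynomial
of an $M$- or inverse $M$-matrix form a log-concave sequence. Her theorem is
obtained here by one induction on the order of the matrix, using only the
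expansion of a determinant over permutations and the Cauchy--Schwarz
inequality. The same induction gives a remainder term and describes the cases
of equality.
\end{abstract}

\section{Introduction}

This note gives a short and self-contained proof of the theorem of
Holtz~\cite{H} that $M$-matrices and their inverses satisfy Newton's
inequalities.

Let $A=(a_{ik})$ be a matrix of order $n$. For $\alpha\subseteq\{1,\ldots,n\}$,
write $\#\alpha$ for the size of $\alpha$, $\alpha'$ for its complement,
$A(\alpha)$ for the principal submatrix on $\alpha$, and $A[\alpha]$ for the
determinant of that submatrix, with $A[\emptyset]:=1$. The result of deleting
row and column $i$ from $A$ is denoted by $A_i$.

An {\em $M$-matrix\/} is a real matrix with nonpositive off-diagonal entries and
nonnegative principal minors. It is a {\em nonsingular $M$-matrix\/} if all
these minors are positive. Both properties pass to principal submatrices. An
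{\em inverse $M$-matrix\/} is the inverse of an invertible $M$-matrix.

Denote the mean of the principal minors of order $m$ by
\[ c_m(A):={\binom nm}^{-1}\sum_{\#\alpha=m}A[\alpha],\qquad m=0,\ldots,n. \]
{\em Newton's inequalities\/} are
\begin{equation}\label{newton}
c_m(A)^2\ge c_{m-1}(A)\,c_{m+1}(A),\qquad m=1,\ldots,n-1.
\end{equation}
They are classical when the spectrum of $A$ is real~\cite[\S2.22]{HLP}. For
$M$- and inverse $M$-matrices, whose eigenvalues need not be real, they were
conjectured in~\cite{HS} and proved in~\cite{H}.

The proof in~\cite{H} combines an immanantal inequality of James, Johnson and
Pierce~\cite{JJP} with the positivity of a quadratic form in $\binom nm$
variables, which comes from a theorem of Bapat~\cite{B}. Kahn and
Neiman~\cite{KN} give a related criterion for general measures on subsets.
Br\"and\'en and Huh~\cite{BH} recover~(\ref{newton}) from their theory of
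Lorentzian polynomials, by showing that the homogenized multivariate
characteristic polynomial of an $M$-matrix is Lorentzian. Another route goes
through the structure theory of G\aa rding polynomials of Fang and
Ma~\cite{FM}. These two theories also yield multivariate statements, which are
not pursued here.

The proof below uses none of these results, nor Newton's inequalities for real
numbers. It compares the characteristic polynomial of $A$ with that of $A_i$.
Off-diagonal entries can only improve the comparison, and the sum of the $n$
comparisons gives~(\ref{newton}).

The individual tools are old. The expansion of a determinant by the cycles
through one index is classical (see~\cite{MODW}). The relation $\preceq$ below
is the likelihood ratio order~\cite{KS}, used for log-concavity under the name
of ratio-dominance in~\cite{GMTW}. Carrying a comparison along a
vertex-deletion recurrence is the method of Heilmann and Lieb~\cite{HL}, who
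compare zeros rather than coefficients. Averaging over the submatrices $A_i$
also occurs, for different quantities, in~\cite{H}. What appears to be new is
the inequality~(\ref{aux}) and its use to close the induction.

\section{Proof of Newton's inequalities}

For a polynomial $f$, let $f_j$ be the coefficient of $t^j$, so that $f_j=0$
for $j<0$ and for $j>\deg f$. Define the antisymmetric bilinear forms
\[ W_j(f,g):=f_j\,g_{j-1}-f_{j-1}\,g_j. \]
Call a nonzero polynomial $f$ {\em positive\/} if $f_j>0$ for
$0\le j\le\deg f$. For positive $f$ and $g$, write $g\preceq f$ if
$\deg g\le\deg f$ and $W_j(f,g)\ge0$ for all $j$. Only $1\le j\le\deg f$
matters here, and the condition says that $g_j/f_j$ is nonincreasing for
$0\le j\le\deg f$. The relation $\preceq$ is transitive: if
$h\preceq g\preceq f$, then $h_j/f_j$ equals $(h_j/g_j)(g_j/f_j)$ for
$j\le\deg g$ and is zero afterwards.

If $A$ is a nonsingular $M$-matrix, all the polynomials
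\[ p_\alpha(t):=\det(tI+A(\alpha))
   =\sum_{\beta\subseteq\alpha}A[\beta]\,t^{\#\alpha-\#\beta} \]
are positive. The next theorem establishes an auxiliary
inequality~(\ref{aux}) together with an unnormalized form~(\ref{unnorm}) of
Newton's inequalities.

\begin{thm}\label{ind}
Let $A$ be a nonsingular $M$-matrix of order $n$, let $1\le i\le n$, and put
$f:=\det(tI+A)$ and $g:=\det(tI+A_i)$. Then
\begin{align}
W_j(f,g)&\ge\frac{n}{j(n-j+1)}\,g_{j-1}^2, && j=1,\ldots,n, \label{aux}\\
f_j^2-f_{j-1}f_{j+1}&\ge\frac{n+1}{(j+1)(n-j+1)}\,f_j^2, && j=0,\ldots,n.
\label{unnorm}
\end{align}
In particular, $g\preceq f$.
\end{thm}

\begin{proof}
Use induction on $n$. For $n=1$ one has $f=t+a_{11}$ and $g=1$, and
both~(\ref{aux}) and~(\ref{unnorm}) are equalities. Let $n\ge2$, and assume the
theorem for all smaller orders.

\smallskip
Step 1 (expansion). In the expansion of $\det(tI+A)$, group the permutations
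according to their cycle through $i$. A cycle $\gamma=(i_1\,\ldots\,i_\ell)$ of
length $\ell\ge2$ has sign $(-1)^{\ell-1}$ and selects $\ell$ nonpositive
entries. So it contributes the factor $-w_\gamma$, where
$w_\gamma:=|a_{i_1i_2}a_{i_2i_3}\cdots a_{i_\ell i_1}|$. Hence
\begin{equation}\label{cycle}
f=(t+a_{ii})\,g-\sum_\gamma w_\gamma\,p_{\gamma'},
\end{equation}
where $\gamma$ runs over the cycles of length at least $2$ through $i$, and
$\gamma'$ is the set of indices not on $\gamma$.

\smallskip
Step 2 (proof of~(\ref{aux})). Apply $W_j(\,\cdot\,,g)$ to~(\ref{cycle}). Since
$W_j$ is antisymmetric and $W_j(tg,g)=g_{j-1}^2-g_{j-2}\,g_j$, this gives
\begin{equation}\label{key}
W_j(f,g)=\bigl(g_{j-1}^2-g_{j-2}\,g_j\bigr)
         +\sum_\gamma w_\gamma\,W_j(g,p_{\gamma'}).
\end{equation}
The matrix $A(\gamma')$ is reached from $A_i$ by deleting one index at a time,
so $p_{\gamma'}\preceq g$ by the inductive assumption and transitivity. Thus
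every term of the sum is nonnegative. The term in parentheses is at least
$\frac{n}{j(n-j+1)}g_{j-1}^2$, by~(\ref{unnorm}) for the matrix $A_i$ and the
index $j-1$. This proves~(\ref{aux}) for every $i$.

\smallskip
Step 3 (proof of~(\ref{unnorm})). For $j=0$, (\ref{unnorm}) is an equality, so
let $1\le j\le n$. Write $g^{[i]}:=\det(tI+A_i)$. Differentiating
$\det(tI+A)$ row by row gives $\sum_i g^{[i]}=df/dt$, so that
$\sum_i g^{[i]}_{j-1}=jf_j$ and $\sum_i g^{[i]}_j=(j+1)f_{j+1}$.
Now sum~(\ref{aux}) over $i$ and apply the Cauchy--Schwarz inequality:
\begin{equation}\label{cs}
jf_j^2-(j+1)f_{j-1}f_{j+1}
\;\ge\;\frac{n}{j(n-j+1)}\sum_{i=1}^n\bigl(g^{[i]}_{j-1}\bigr)^2
\;\ge\;\frac{(jf_j)^2}{j(n-j+1)}.
\end{equation}
Adding $f_j^2$ to both ends and dividing by $j+1$ gives~(\ref{unnorm}).
\end{proof}

Holtz's theorem follows at once.

\begin{thm}\label{main}
Newton's inequalities~(\ref{newton}) hold for every matrix that is similar to
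an $M$-matrix, singular or not, or to an inverse $M$-matrix.
\end{thm}

\begin{proof}
Let $A$ be a nonsingular $M$-matrix and $1\le j\le n-1$. Then
$f_j=\binom nj c_{n-j}(A)$, and~(\ref{unnorm}) reads
\[ \frac{f_{j-1}f_{j+1}}{f_j^2}\le\frac{j(n-j)}{(j+1)(n-j+1)}
   =\binom n{j-1}\binom n{j+1}\Big/{\binom nj}^2, \]
which is~(\ref{newton}) for $m=n-j$. If $A$ is any $M$-matrix and
$\varepsilon>0$, the principal minors of $A+\varepsilon I$ are
$p_\alpha(\varepsilon)\ge\varepsilon^{\#\alpha}>0$. So~(\ref{newton}) holds for
$A+\varepsilon I$, and for $A$ by letting $\varepsilon\to0$. If $A$ is
invertible, passing to reciprocal eigenvalues gives
$c_m(A^{-1})=c_{n-m}(A)/\det A$, so~(\ref{newton}) holds for $A^{-1}$. Finally,
the numbers $c_m$ depend only on the characteristic polynomial, which
similarity preserves.
\end{proof}

The argument also supplies a remainder term.

\begin{corol}\label{var}
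For every $M$-matrix $A$ of order $n$ and $m=1,\ldots,n-1$,
\[ c_m(A)^2-c_{m-1}(A)\,c_{m+1}(A)\ge
   \frac1{mn}\sum_{i=1}^n\bigl(c_m(A_i)-c_m(A)\bigr)^2. \]
\end{corol}

\begin{proof}
By continuity, (\ref{aux}) holds for all $M$-matrices. Take $j=n-m$ and divide
by $\frac{n}{(n-m)(m+1)}\binom{n-1}{m}^2$ to get
\[ (m+1)\,c_m(A)\,c_m(A_i)-m\,c_{m+1}(A)\,c_{m-1}(A_i)\ge c_m(A_i)^2. \]
Average over $i$, using that $c_k(A)$ is the mean of the numbers $c_k(A_i)$ for
$k<n$. Then subtract $c_m(A)^2$ from both sides and divide by $m$.
\end{proof}

\section{Equality and the inverse eigenvalue problem for nonnegative matrices}

This section is an application and plays no part in the proof of
Theorem~\ref{main}.

If $B$ is an entrywise nonnegative matrix with spectral radius $\rho$, then
$\rho I-B$ is an $M$-matrix~\cite[Chapter~6]{BP}. As observed in~\cite{H},
Newton's inequalities for $\rho I-B$ are therefore necessary conditions on the
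spectrum of $B$. The proof above shows what happens when one of them is tight.
An analogous question for independent sets of matroids is settled
in~\cite{MNY}.

\begin{prop}\label{eq}
Let $A$ be an $M$-matrix of order $n$, let $1\le m\le n-1$, and suppose that
$c_m(A)>0$. Then $c_m(A)^2=c_{m-1}(A)\,c_{m+1}(A)$ if and only if the diagonal
of $A$ is constant and $w_\gamma=0$ for all cycles $\gamma$ of lengths
$2,\ldots,m+1$. In that case $c_k(A)=c_1(A)^k$ for all $k\le m+1$.
\end{prop}

\begin{proof}
Under the stated conditions every principal minor of order $k\le m+1$ equals
$a_{11}^k$. This gives sufficiency and the last assertion.

For necessity, use induction on $n\ge m+1$. The estimates of Steps~2 and~3
extend to singular $M$-matrices by continuity, and for $j=n-m$ they must all be
equalities. Also, $c_m(A_i)=c_m(A)>0$ for all $i$ by Corollary~\ref{var}.

Suppose $n=m+1$, so that $j=1$. Then $c_{m-1}(A)\det A=c_m(A)^2>0$. At $t=0$,
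(\ref{cycle}) gives $\det A\le a_{ii}\det A_i$, and repeated use of this bound
shows that all principal minors of $A$ are positive. By~(\ref{aux}), the ratio
$(p_\alpha)_1/(p_\alpha)_0$ decreases strictly whenever an index is removed
from $\alpha$. Hence $W_1(g,p_{\gamma'})>0$ in~(\ref{key}), and equality forces
every $w_\gamma$ to vanish. Then $\det A=a_{ii}\det A_i=a_{ii}\,c_m(A)$ for all
$i$, so the diagonal is constant.

Suppose $n>m+1$. Equality in the estimate of the term in parentheses
in~(\ref{key}) says that the $m$th Newton inequality is tight for each $A_i$.
Any two diagonal entries, and any cycle of length at most $m+1$, lie in some
$A_i$, so the inductive assumption completes the proof.
\end{proof}

Thus, if the $m$th Newton inequality for $\rho I-B$ is tight with $c_m>0$, then
so are all the preceding ones. This condition on the spectrum does not follow
from~(\ref{newton}) alone. For example, $(c_0,\ldots,c_4)=(1,2,2,2,0)$
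satisfies~(\ref{newton}), with equality for $m=2$ but not for $m=1$, and so it
belongs to no $M$-matrix.

\end{document}
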